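\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\defeq}{\mathrel{\mathop{:}}=}

\begin{document}

\title[Medians and relative growth rates]{Medians and the relative growth rate of subgroups of acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schesler proved that a subgroup of a finitely generated acylindrically hyperbolic group has a relative exponential growth rate in every word metric, provided that it contains a generalized loxodromic element.
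We give a short proof of this theorem directly from the definitions.
By comparing two medians, we show that one power $t$ of the loxodromic element has the following property: for all finite sets $U$ and $V$, one of $UV$ and $UtV$ has at least $\abs{U}\abs{V}$ elements up to a factor that is polynomial in the diameter of $V$.
The argument also applies to semigroups and approximate semigroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $X$ and word length $\abs{\cdot}_X$.
For a subset $H \subseteq G$ and $n \in \N = \{0,1,2,\ldots\}$ we put
\[
B^X_H(n) \defeq \{h \in H : \abs{h}_X \leq n\}
\quad \text{and} \quad
\beta^X_H(n) \defeq \abs{B^X_H(n)}.
\]
If the sequence $\sqrt[n]{\beta^X_H(n)}$ converges, its limit is called the \emph{relative (exponential) growth rate} of $H$ with respect to $X$.
For $H = G$ convergence follows from submultiplicativity, as observed by Milnor~\cite{Milnor68}.
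That argument is not available for subgroups, and an example of Olshanskii~\cite{Olshanskii17} shows that convergence can fail.
In a free group with a free basis, it was established for normal subgroups by Grigorchuk~\cite{Grigorchuk80} and Cohen~\cite{Cohen82}, and for all subgroups by Olshanskii~\cite{Olshanskii17}.
The purpose of this paper is to give a simple proof of the following generalization, which is the main theorem of~\cite{Schesler22}.

\begin{theorem}[Schesler]\label{IntroMain}
Suppose that a subgroup $H$ of a finitely generated acylindrically hyperbolic group $G$ contains a generalized loxodromic element of $G$.
Then $\lim\limits_{n \rightarrow \infty} \sqrt[n]{\beta^X_H(n)}$ exists for every finite generating set $X$ of $G$.
\end{theorem}

Schesler's proof begins with two theorems of Osin~\cite{Osin16}.
The first replaces the given hyperbolic space by a Cayley graph.
The second shows that $H$ is either virtually cyclic, a case that is treated separately, or contains two independent loxodromic elements.
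For each pair $(h,k) \in H \times H$, a connecting piece $x_{h,k}$ is then selected among four powers of these elements so that little cancellation occurs in $h x_{h,k} k$.
A study of centers of triangles turns this into a statement about geodesics, from which the fibers of $(h,k) \mapsto h x_{h,k} k$ are estimated.

Connecting pieces adapted to the factors also underlie the related results of Yang~\cite{Yang19} on proper actions with a contracting element, and the counting arguments of Fujiwara and Sela~\cite{FujiwaraSela23} and Fujiwara~\cite{Fujiwara25}.
Recently Ding and Yang~\cite{DingYang26} gave another proof of Theorem~\ref{IntroMain} for subgroups that are not virtually cyclic.
It uses three independent loxodromic elements, connecting pieces of sublinear length, and a theorem comparing projections in the word metric with projections in the hyperbolic space.

We make no attempt to prevent cancellation.
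Instead we deduce Theorem~\ref{IntroMain} from the following estimate for arbitrary finite sets.

\begin{theorem}\label{IntroProducts}
Let $G$ be a group that acts acylindrically on a hyperbolic space $\Omega$, let $o \in \Omega$, and let $g \in G$ be loxodromic.
Then there are a positive power $t$ of $g$ and a constant $C > 0$ such that all non-empty finite subsets $U,V \subseteq G$ satisfy
\[
\abs{U}\abs{V} \leq C \, (\diam(Vo)+2)^2 \, \max\{\abs{UV},\abs{UtV}\}.
\]
\end{theorem}

The idea is to consider medians $p$ of $U^{-1}o$ and $q$ of $Vo$, that is, points that almost minimize the average distance to these families.
If $p$ and $q$ are far apart, then a fixed proportion of the geodesics from $U^{-1}o$ to $Vo$ pass near both, and acylindricity forces $UV$ to be large.
If they are close, we replace $V$ by $tV$, which moves $q$ far away.

Thus we need no second loxodromic element, no choice of connecting pieces for individual pairs, and no distinction between elementary and non-elementary subgroups.
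Osin's theorems, the Gromov boundary and the stability of quasigeodesics play no role.
Hyperbolicity is used once, for one quadrilateral, and acylindricity is used once, for the pair $p,q$.
The proofs of Theorems~\ref{IntroMain} and~\ref{IntroProducts} rely on no outside result.

Several ingredients have earlier sources.
The reduction to weak supermultiplicativity follows~\cite{Olshanskii17,Schesler22}.
Bounding a fiber by recording positions along a geodesic and then applying acylindricity is also the last step in~\cite[Section~5]{Schesler22}.
The way in which a median divides a finite set is classical for trees, where it goes back to Jordan's centroid~\cite{Jordan69}.
The closest use of such an idea that we know is due to Delzant and Steenbock~\cite{DelzantSteenbock20}; see also~\cite{CoulonSteenbock22}.
To estimate the powers $U^n$ of a finite set, they take a point that almost minimizes the average displacement by $U$ and find large subsets of $U$ whose products are reduced at that point.
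What we add is the use of separate medians for the two factors, together with the observation that one fixed translation suffices to pull them apart.

In a hyperbolic group, Saks and Yehuda~\cite{SaksYehuda26} bound $\abs{UV}$ itself from below, with a loss that is linear in the radii of $U$ and $V$.
They deduce the existence of growth rates for \emph{approximate semigroups}, i.e.\ subsets $H$ with $H^2 \subseteq HF$ for some finite set $F$.
Theorem~\ref{IntroProducts} yields a counterpart of this result, which in particular covers subsemigroups.

\begin{theorem}\label{IntroApproximate}
Let $H$ be an approximate semigroup in a finitely generated group $G$.
If some product of elements of $H$ is a generalized loxodromic element of $G$, then $\lim\limits_{n \rightarrow \infty} \sqrt[n]{\beta^X_H(n)}$ exists for every finite generating set $X$ of $G$.
\end{theorem}

We do not revisit the further results of~\cite{Schesler22} on ambiguity functions, direct products and right-angled Artin groups.

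\subsection*{Outline of the paper}
Section~\ref{SectionCalculus} contains the convergence criterion.
Section~\ref{SectionSpaces} treats medians in hyperbolic spaces, and Section~\ref{SectionActions} fixes the terminology for group actions.
Theorems~\ref{IntroProducts} and~\ref{IntroMain} are proved in Section~\ref{SectionExistence}, and Theorem~\ref{IntroApproximate} in Section~\ref{SectionApproximate}.

\section{Weak supermultiplicativity}\label{SectionCalculus}

We will use the following variant of Fekete's lemma.
A more general form appears in~\cite[Section~2]{Schesler22}, where it is adapted from~\cite{Olshanskii17}.

\begin{lemma}\label{LemmaFekete}
Let $f \colon \N \rightarrow [1,\infty)$ be a non-decreasing function of at most exponential growth.
Suppose that there are $D > 0$ and $c \in \N$ with
\[
f(m)f(n) \leq D(n+1)^2 f(m+n+c) \quad \text{for all } m,n \in \N.
\]
Then $\lim\limits_{n \rightarrow \infty} f(n)^{1/n}$ exists.
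\end{lemma}
\begin{proof}
Fix $n \geq 1$ and put $\rho \defeq f(n)/(D(n+1)^2)$.
By induction, $f(j(n+c)) \geq \rho^j$ for all $j \in \N$.
Monotonicity gives $f(s) \geq \rho^{\lfloor s/(n+c) \rfloor}$ for all $s \in \N$, and so
\[
\liminf_{s \rightarrow \infty} f(s)^{1/s} \geq \Big(\frac{f(n)}{D(n+1)^2}\Big)^{1/(n+c)}.
\]
As $n \rightarrow \infty$, the upper limit of the right-hand side is $\limsup_{n} f(n)^{1/n} < \infty$.
\end{proof}

\section{Hyperbolic spaces}\label{SectionSpaces}

We work with slim triangles and write $[x,y]$ for a geodesic segment from $x$ to $y$.

\begin{definition}
Let $\delta > 0$.
A geodesic metric space $(\Omega,d)$ is \emph{$\delta$-hyperbolic} if every point on a side of a geodesic triangle is within distance $\delta$ of one of the other two sides.
It is \emph{hyperbolic} if this holds for some $\delta > 0$.
\end{definition}

For the rest of this section let $(\Omega,d)$ be $\delta$-hyperbolic.
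Drawing a diagonal shows that every point on a side of a geodesic quadrilateral is within $2\delta$ of one of the other three sides.

\begin{definition}
Let $(x_i)_{i \in I}$ be a non-empty finite family of points of $\Omega$, with repetitions allowed, and let
\[
\mu(z) \defeq \frac{1}{\abs{I}} \sum_{i \in I} d(z,x_i) \quad \text{for } z \in \Omega.
\]
A point $p \in \Omega$ is a \emph{median} of the family if $\mu(p) \leq \inf \mu + \delta$.
\end{definition}

Medians exist because $\delta > 0$.
An isometry takes a median of a family to a median of the image family.
The next lemma contains all the hyperbolic geometry that we need.

\begin{lemma}\label{LemmaMedians}
Let $p$ be a median of $(x_i)_{i \in I}$, let $q$ be a median of $(y_j)_{j \in J}$, and suppose that $d(p,q) \geq 16\delta$.
Then there are subsets $I' \subseteq I$ and $J' \subseteq J$ with $\abs{I'} \geq \abs{I}/4$ and $\abs{J'} \geq \abs{J}/4$ such that, for $i \in I'$ and $j \in J'$, every geodesic $[x_i,y_j]$ passes within $10\delta$ of $p$ and within $10\delta$ of $q$.
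\end{lemma}
\begin{proof}
Choose points $p,p',q',q$ in this order on a geodesic $[p,q]$ such that $d(p,p') = d(q',q) = 8\delta$.
Put
\begin{align*}
I' &\defeq \{i \in I : d(p',x_i) > d(p,x_i) - 4\delta\},\\
J' &\defeq \{j \in J : d(q',y_j) > d(q,y_j) - 4\delta\}.
\end{align*}
Moving from $p$ to $p'$ increases the distance to $x_i$ by at most $8\delta$ if $i \in I'$, and decreases it by at least $4\delta$ otherwise.
Since $p$ is a median, the proportion $\theta \defeq \abs{I'}/\abs{I}$ satisfies
\[
-\delta \leq \mu(p') - \mu(p) \leq 8\delta\theta - 4\delta(1-\theta).
\]
Hence $\theta \geq 1/4$.
In the same way $\abs{J'} \geq \abs{J}/4$.

Now let $i \in I'$ and $j \in J'$, and complete $[p,q]$ and a given geodesic $[x_i,y_j]$ to a quadrilateral by geodesics $[p,x_i]$ and $[q,y_j]$.
For $z \in \{p',q'\}$ we have
\[
d(p,z) + d(z,x_i) = 8\delta + d(p',z) + d(z,x_i) \geq 8\delta + d(p',x_i) > d(p,x_i) + 4\delta.
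\]
By the triangle inequality, $z$ cannot be within $2\delta$ of $[p,x_i]$.
By symmetry it is not within $2\delta$ of $[q,y_j]$ either.
So both $p'$ and $q'$ are within $2\delta$ of $[x_i,y_j]$, and the lemma follows.
\end{proof}

\section{Acylindrical actions}\label{SectionActions}

All actions are by isometries.
Our terminology agrees with~\cite{Osin16,Schesler22}.

\begin{definition}\label{DefinitionAcylindrical}
An action of a group $G$ on a metric space $(\Omega,d)$ is \emph{acylindrical} if for each $\varepsilon > 0$ there are $R,N > 0$ with the following property: whenever $d(p,q) \geq R$, at most $N$ elements of $G$ move both $p$ and $q$ by at most $\varepsilon$.
\end{definition}

\begin{definition}
Let $G$ act on a hyperbolic space $\Omega$ and let $o \in \Omega$.
An element $g \in G$ is \emph{loxodromic} if $n \mapsto g^n o$ is a quasi-isometric embedding of $\Z$ into $\Omega$.
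An element of a group $G$ is \emph{generalized loxodromic} if it is loxodromic for some acylindrical action of $G$ on a hyperbolic space.
\end{definition}

A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space.
We will not use non-elementarity.
Loxodromic elements enter only through the following standard observation.

\begin{lemma}\label{LemmaPower}
Let $g$ be loxodromic for an action on $(\Omega,d)$ and let $L > 0$.
Then some positive power $t$ of $g$ satisfies $d(z,tz) \geq L$ for all $z \in \Omega$.
\end{lemma}
\begin{proof}
There are $\tau,\kappa > 0$ with $d(o,g^n o) \geq \tau n - \kappa$ for all $n \in \N$.
For $z \in \Omega$ and $k,n \geq 1$, the triangle inequality gives
\[
n \, d(z,g^k z) \geq d(z,g^{kn}z) \geq \tau k n - \kappa - 2d(o,z).
\]
Dividing by $n$ and letting $n \rightarrow \infty$, we get $d(z,g^k z) \geq \tau k$.
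Take $t \defeq g^k$ with $k \geq L/\tau$.
\end{proof}

\section{Existence of the growth rate}\label{SectionExistence}

We first prove the estimate for product sets and then apply it to relative balls.

\begin{proof}[Proof of Theorem~\ref{IntroProducts}]
Let $(\Omega,d)$ be $\delta$-hyperbolic.
Let $R$ and $N$ be the constants of Definition~\ref{DefinitionAcylindrical} for $\varepsilon \defeq 40\delta + 1$, where we may assume that $R \geq 16\delta$.
By Lemma~\ref{LemmaPower}, some positive power $t$ of $g$ moves every point of $\Omega$ by at least $2R$.
We prove the theorem for this $t$ and $C \defeq 16N$.

Put $r \defeq \diam(Vo)$.
Let $p$ be a median of $(u^{-1}o)_{u \in U}$ and let $q$ be a median of $(vo)_{v \in V}$.
Then $tq$ is a median of $(vo)_{v \in tV}$.
Since $d(q,tq) \geq 2R$, one of $q$ and $tq$ has distance at least $R$ from $p$.
Replacing $V$ by $tV$ changes neither $\abs{V}$ nor $r$, so it suffices to show that
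\begin{equation}\label{EquationFar}
\abs{U}\abs{V} \leq 16N(r+2)^2 \abs{UV} \quad \text{if } d(p,q) \geq R.
\end{equation}

Assume that $d(p,q) \geq R$, let $U' \subseteq U$ and $V' \subseteq V$ be given by Lemma~\ref{LemmaMedians}, and consider the map
\[
\Phi \colon U' \times V' \rightarrow UV \times \N \times \N, \quad
(u,v) \mapsto \big(uv,\ \lfloor d(p,vo) \rfloor,\ \lfloor d(q,vo) \rfloor\big).
\]
Its domain has at least $\abs{U}\abs{V}/16$ elements, and each of its last two coordinates takes at most $r+2$ values.
Thus~\eqref{EquationFar} follows once we know that every fiber of $\Phi$ has at most $N$ elements.

Fix $(u_0,v_0) \in U' \times V'$, put $w \defeq u_0v_0$, and choose a geodesic $\gamma$ from $o$ to $wo$.
Suppose that $\Phi(u,v) = \Phi(u_0,v_0)$.
Then $u^{-1}\gamma$ is a geodesic from $u^{-1}o$ to $vo$, so it passes within $10\delta$ of $p$.
In other words, some $z \in \gamma$ satisfies $d(z,up) \leq 10\delta$.
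Likewise some $z_0 \in \gamma$ satisfies $d(z_0,u_0p) \leq 10\delta$.
The numbers $d(up,wo) = d(p,vo)$ and $d(u_0p,wo) = d(p,v_0o)$ have the same integer part, whence
\[
d(z,z_0) = \abs{d(z,wo) - d(z_0,wo)} \leq 20\delta + 1.
\]
It follows that $d(up,u_0p) \leq 40\delta + 1 = \varepsilon$.
The same argument with $q$ in place of $p$ gives $d(uq,u_0q) \leq \varepsilon$.
So $u_0^{-1}u$ moves both $p$ and $q$ by at most $\varepsilon$.
By acylindricity there are at most $N$ possibilities for $u$, and $u$ determines $v = u^{-1}w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntroMain}]
Choose an acylindrical action of $G$ on a hyperbolic space $(\Omega,d)$ for which some $g \in H$ is loxodromic, and fix $o \in \Omega$.
Let $t \in H$ and $C$ be as in Theorem~\ref{IntroProducts}.
Choose $M \geq 1$ with $d(o,xo) \leq M$ for all $x \in X$.
For $m,n \in \N$ put $U \defeq B^X_H(m)$ and $V \defeq B^X_H(n)$.
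Then $\diam(Vo) \leq 2Mn$, and both $UV$ and $UtV$ are contained in $B^X_H(m+n+\abs{t}_X)$.
Therefore
\begin{equation}\label{EquationSuper}
\beta^X_H(m)\,\beta^X_H(n) \leq 4CM^2(n+1)^2 \, \beta^X_H(m+n+\abs{t}_X).
\end{equation}
Since $1 \leq \beta^X_H(n) \leq (2\abs{X}+1)^n$, Lemma~\ref{LemmaFekete} completes the proof.
\end{proof}

The counterpart of~\eqref{EquationSuper} in~\cite{Schesler22} has a linear factor in place of the quadratic one.
This makes no difference for Theorem~\ref{IntroMain}, but our argument gives it as well.

\begin{remark}\label{RemarkLinear}
In the proof of Theorem~\ref{IntroProducts}, let $v \in V'$.
Both $p$ and $q$ are within $10\delta$ of one geodesic that ends at $vo$, so that
\[
d(p,q) - 40\delta \leq \abs{d(p,vo) - d(q,vo)} \leq d(p,q).
\]
Once $\lfloor d(p,vo) \rfloor$ is known, $d(q,vo)$ is therefore confined to two intervals of length $40\delta+1$.
This leaves at most $80\delta+6$ values for the last coordinate of $\Phi$.
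Hence, after enlarging $C$, the exponent $2$ in Theorem~\ref{IntroProducts} and the exponent of $n+1$ in~\eqref{EquationSuper} can be replaced by $1$.
The sets $U = V = \{1,t,\ldots,t^n\}$ show that no smaller exponent is possible in Theorem~\ref{IntroProducts}.
\end{remark}

\section{The case of approximate semigroups}\label{SectionApproximate}

Apart from $1 \in H$, the assumption that $H$ is a subgroup served only to bound $\abs{UV}$ and $\abs{UtV}$ from above.
Such a bound also holds for approximate semigroups.

\begin{proof}[Proof of Theorem~\ref{IntroApproximate}]
Let $F \subseteq G$ be a finite set with $H^2 \subseteq HF$.
Adding $1$ to both $H$ and $F$ preserves this inclusion and changes $\beta^X_H$ by at most $1$.
As $H$ is non-empty, this does not affect the limit, so we may assume that $1 \in H$.

Choose a generalized loxodromic element $g$ that is a product of elements of $H$, and define $t$, $C$, $M$, $U$ and $V$ as in the proof of Theorem~\ref{IntroMain}.
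Then $t \in H^k$ for some $k \geq 1$.
By induction we have $H^{j+1} \subseteq HF^j$ for all $j \geq 1$.
Thus $UV$ and $UtV$ lie in $H^{k+2} \subseteq HE$, where $E \defeq F^{k+1}$ is finite.
Put $c \defeq \abs{t}_X + \max_{e \in E} \abs{e}_X$.
If an element of $UV \cup UtV$ is written as $he$ with $h \in H$ and $e \in E$, then $\abs{h}_X \leq m+n+c$.
Theorem~\ref{IntroProducts} now gives
\[
\beta^X_H(m)\,\beta^X_H(n) \leq 4CM^2\abs{E}\,(n+1)^2 \, \beta^X_H(m+n+c) \quad \text{for all } m,n \in \N,
\]
and Lemma~\ref{LemmaFekete} applies again.
\end{proof}

\end{document}
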